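\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\div{\operatorname{div}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\sF{{\mathscr F}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[From Harnack inequalities to pathwise uniqueness]{From Harnack inequalities to pathwise uniqueness: H\"older drifts with subelliptic or cylindrical $\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

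\begin{abstract}
We show that a weak Harnack-type estimate for equations with Lipschitz drifts implies strong well-posedness for equations with H\"older drifts, in any Hilbert space. It follows that every jump-diffusion noise with Lipschitz coefficients which is subelliptic of order $\alpha$ gives uniqueness in law for $\beta$-H\"older drifts when $\beta>1-\alpha$, and pathwise uniqueness when $\beta>1-\alpha/2$. The same method gives dimension-free strong well-posedness for evolution equations driven by cylindrical $\alpha$-stable processes, for all $\alpha\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}

In a separable Hilbert space $H$, which may be $\mR^d$, we study the equation
\begin{align}
\dif X_t=(AX_t+b(X_t))\dif t+\dif L_t+\sigma(X_t)\dif B_t+\int_Ug(X_{t-},z)\widetilde N(\dif t,\dif z),\quad X_0=x.\label{SDE}
\end{align}
The drift $b:H\to H$ is bounded and $[b]_\beta<\infty$ for some $\beta\in(0,1)$, where
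$$
[f]_\gamma:=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\gamma},\qquad\gamma\in[0,1].
$$
The operator $A$ generates a contraction semigroup. The three noises are independent, and any of them may be absent. Here $B$ is a cylindrical Brownian motion and $\widetilde N$ is a compensated Poisson measure with intensity $\dif t\,\nu(\dif z)$. The maps $\sigma$ and $x\mapsto g(x,\cdot)$ are bounded and Lipschitz, with values in the Hilbert--Schmidt operators and in $L^2(\nu;H)$ respectively. Finally, $L$ is a possibly cylindrical L\'evy process such that $O_t:=\int_0^t\e^{(t-s)A}\dif L_s$ is $H$-valued and stochastically continuous.

Solutions are mild solutions, identified up to modification, and $X_{t-}$ stands for a predictable version. A solution is strong if it is adapted to the noise. If $b$ is replaced by a bounded Lipschitz drift $a$, the equation has a unique strong solution, which is a Markov process. We denote its semigroup by $P^a_t$.

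For a cylindrical $\alpha$-stable process $L$ in $\mR^d$ and $A=\sigma=g=0$, L. Wang and X. Zhang \cite{WZ} proved by coupling Harnack inequalities in the sense of F.-Y. Wang \cite{Wa}. When $t[a]_1\leq1$, their log-Harnack inequality gives
\begin{align}
P^a_t\log f(y)\leq\log P^a_tf(x)+Ct^{-2\theta}|x-y|^2,\qquad\theta=1/\alpha.\label{LH}
\end{align}
Their constants grow with $d$. Their drifts may be non-Lipschitz, but must satisfy an Osgood condition, so that the equation is well posed even without noise. Our purpose is to show that coupling reaches H\"older drifts, for which uniqueness has to come from the noise, and that it does so independently of the dimension.

Regularization by noise goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For additive $\alpha$-stable noise with $\alpha\geq1$, Priola \cite{Pr} proved pathwise uniqueness when $\beta>1-\alpha/2$. More general additive noises were treated in \cite{CSZ,KuS,BDG}, by combining gradient bounds with upper bounds on the noise. Chen, Zhang and Zhao \cite{CZZ} reached all $\alpha\in(0,2)$ and uniformly elliptic Lipschitz noise coefficients, for L\'evy measures lying between two stable measures of the same index. For degenerate noise there are results in particular geometries, such as Kolmogorov chains \cite{CHM} and Carnot groups \cite{Na}. In Hilbert spaces, see \cite{DF,ABGS} for Gaussian noise, and Sun, Xie and Xie \cite{SXX} for cylindrical stable noise with $\alpha>1$.

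The only smoothing property of the noise that we need is the following one, which involves Lipschitz drifts alone.

\medskip
\noindent{\bf (C$_\theta$)} There are $c,\tau_0,m\in(0,1)$ such that, for all $\tau\in(0,\tau_0]$ and all bounded $a$ with $\tau[a]_1\leq1$,
$$
\sup_{E\text{ Borel}}|P^a_\tau1_E(x)-P^a_\tau1_E(y)|\leq m\quad\text{whenever }|x-y|\leq c\tau^\theta.
$$

\noindent It says that two solutions starting at distance $c\tau^\theta$ can be made to meet at time $\tau$ with probability at least $1-m$. By Pinsker's inequality, it follows from any estimate of the form (\ref{LH}). We prove the following principle.

\begin{theorem}\label{Main}
Assume {\rm(C$_\theta$)} for some $\theta>0$.
\begin{enumerate}[(i)]
\item If $\beta>1-1/\theta$, all solutions of (\ref{SDE}) are Markov processes with one and the same semigroup $P_t$. In particular, uniqueness in law holds. For bounded measurable $f$,
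\begin{align}
|P_tf(x)-P_tf(y)|\leq Ct^{-\theta}\|f\|_\infty|x-y|,\qquad t\in(0,1].\label{TV}
\end{align}
\item If $\beta>1-1/(2\theta)$, then for every $x\in H$ equation (\ref{SDE}) has a strong solution $X_t(x)$, pathwise uniqueness holds, and
\begin{align}
\sup_{t\leq1}\mE|X_t(x)-X_t(y)|^2\leq C|x-y|^2.\label{MS}
\end{align}
\end{enumerate}
The constant $C$ depends only on $\theta,c,\tau_0,m,\beta,[b]_\beta$ and the Lipschitz constants of $\sigma$ and $g$.
\end{theorem}

In finite dimensions, (C$_\theta$) follows from a single $L^2$ inequality. Let $H=\mR^d$ and $A=L=0$, let $B$ be finite dimensional, and suppose that
\begin{align}
|g(x,z)|\vee[g(\cdot,z)]_1\leq\varrho(z)\leq\tfrac12,\qquad\int_U\varrho^2\dif\nu<\infty.\label{Cg}
\end{align}
The energy of the noise is
$$
\cE(f):=\int_{\mR^d}\Big(|\sigma^*\nabla f|^2(x)+\int_U|f(x+g(x,z))-f(x)|^2\nu(\dif z)\Big)\dif x.
$$

\begin{theorem}\label{Sub}
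Assume (\ref{Cg}), and that the noise is subelliptic of order $\alpha\in(0,2]$, that is,
\begin{align}
\|f\|^2_{H^{\alpha/2}}\leq C\big(\cE(f)+\|f\|^2_{L^2}\big),\qquad f\in C_c^\infty(\mR^d).\label{SE}
\end{align}
Then {\rm(C$_\theta$)} holds for every $\theta>1/\alpha$. Consequently, uniqueness in law and the strong Feller property hold if $\beta>1-\alpha$, and there is a pathwise unique strong solution if $\beta>1-\alpha/2$.
\end{theorem}

This theorem requires no ellipticity, symmetry, scaling or density of the jump measure, no upper bound of matching order, and no regularity beyond It\^o's Lipschitz condition. By the usual interlacing, strong well-posedness persists when arbitrary jumps of finite intensity are added. Here is one application.

\begin{corollary}\label{Cor}
Let $L^1,\dots,L^n$ be independent symmetric stable processes on $\mR$ with indices $\alpha_j\in(0,2]$, and put $\alpha:=\min_j\alpha_j$. Let $V_1,\dots,V_n$ be vector fields on $\mR^d$ whose Lie brackets $V_I$ of length at most $k$ satisfy
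$$
\inf_x\inf_{|\xi|=1}\sum_{|I|\leq k}|V_I(x)\cdot\xi|^2>0.
$$
Assume that the $V_j$ are bounded and Lipschitz if $k=1$, and belong to $C_b^\infty$ if $k\geq2$. If $\beta>1-\alpha/(2k)$, then
$$
\dif X_t=b(X_t)\dif t+\sum_jV_j(X_{t-})\dif L^j_t
$$
has a pathwise unique strong solution from every starting point.
\end{corollary}

We next return to the noise of \cite{WZ}, with finitely or infinitely many coordinates. Let $(e_j)$ be an orthonormal basis of $H$, let $\sigma=g=0$, and let
\begin{align}
Ae_j=-\lambda_je_j,\quad\lambda_j\geq0,\qquad L_t=\sum_j\mu_jW^j_{S_j(t)}e_j.\label{Cyl}
\end{align}
The $W^j$ are independent Brownian motions, and $S=(S_j)$ is an independent L\'evy process whose coordinates are subordinators. Suppose that for some $\alpha\in(0,2]$, $\delta\geq0$ and $K_0>0$,
\begin{align}
\sup_j\mE S_j(t)^{-1}\leq K_0t^{-2/\alpha}\quad(0<t\leq1),\qquad\mu_j\geq K_0^{-1}(1+\lambda_j)^{-\delta}.\label{CS}
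\end{align}
The first bound holds for independent standard stable coordinates with arbitrary indices $\alpha_j\in[\alpha,2]$. In this setting the dissipation of $A$ improves the exponent in Theorem \ref{Main}(ii).

\begin{theorem}\label{Hil}
Assume (\ref{Cyl}) and (\ref{CS}), and put $\theta:=1/\alpha+\delta$. The conclusions of Theorem \ref{Main}(i) hold if $\beta>1-1/\theta$, and those of Theorem \ref{Main}(ii) hold if
\begin{align}
\beta>\max\Big\{1-\frac\alpha2,\ 1-\frac1\theta\Big\}.\label{Range}
\end{align}
The constants depend only on $\alpha,\beta,\delta,K_0$ and $[b]_\beta$.
\end{theorem}

\begin{remark}\rm
For independent $\alpha$-stable coordinates and $0<\lambda_j\uparrow\infty$, our standing assumption on $O$ holds if $\sum_j\mu_j^\alpha/\lambda_j<\infty$; see \cite{PZ}. Let $A$ be the Dirichlet Laplacian on a bounded smooth domain of $\mR^n$, and let $\mu_j=\lambda_j^{-\delta}$. The condition becomes $\alpha\delta>n/2-1$. Thus every bounded $\beta$-H\"older reaction term with $\beta>\max\{1-\alpha/2,1-2\alpha/n\}$ is regularized by a suitable cylindrical $\alpha$-stable noise. For $n\leq4$ this is Priola's finite dimensional exponent.

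In comparison, \cite{SXX} assumes $\sum\mu_j^\alpha<\infty$ and $\sum\lambda_j^{-1}<\infty$, and for these weights it needs $\theta<1$ and $\beta>1+\alpha/2-1/\theta$. For the Laplacian this forces $n=1$ and $\alpha>3/2$.
\end{remark}

\begin{remark}\rm
The example of Tanaka, Tsuchiya and Watanabe \cite{TTW} shows that, for $\alpha=1/\theta<1$, the exponents for uniqueness in law in Theorems \ref{Main} and \ref{Sub} cannot be lowered. We do not treat the endpoints, and we do not prove that the exponents for pathwise uniqueness are optimal. See \cite{HR} for related counterexamples with Gaussian noise.
\end{remark}

The proofs use neither Schauder estimates nor a Zvonkin transform. We apply (C$_\theta$) at a geometric sequence of scales, with a different Lipschitz approximation of $b$ at each scale. This gives a gradient estimate for the semigroup of the H\"older equation itself, and a martingale decomposition converts that estimate into pathwise stability.

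Several ingredients have precedents. Couplings were used to prove uniqueness in law in \cite{KS}. A Wasserstein bound is combined with a fixed overlap in the theory of Ollivier curvature, for instance in \cite{Mu}. Lemma \ref{Sew} is a form of L\^e's stochastic sewing lemma \cite{Le}, which was applied to related problems in \cite{BDG,ABGS}. Lemma \ref{Step} uses Mineka's symmetrization \cite{Mi}; see also \cite{LW}.

\section{Proof of Main Theorem}

We write $\mE_s:=\mE(\cdot|\sF_s)$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega;H)$. We start with four lemmas.

\begin{lemma}\label{App}
If $b$ is bounded and $[b]_\beta\leq K$, then for each $r>0$ there is a bounded map $b_r:H\to H$ with
$$
[b_r]_1\leq Kr^{\beta-1},\qquad\|b_r-b\|_\infty\leq2Kr^\beta,\qquad[b_r]_\beta\leq5K.
$$
\end{lemma}
\begin{proof}
The restriction of $b$ to a maximal $r$-separated set is $Kr^{\beta-1}$-Lipschitz. Extend it by Kirszbraun's theorem, and project onto a closed ball containing the range of $b$. Every point is within distance $r$ of the set, which gives the second bound. The third follows from the first if $|x-y|\leq r$, and from the second otherwise.
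\end{proof}

Let $a$ be bounded and Lipschitz. We call $X$ an \emph{$\eta$-solution for $a$} if it solves (\ref{SDE}) with $b(X_t)$ replaced by a progressively measurable process $h_t$ such that $|h_t-a(X_t)|\leq\eta$. If $Y$ is a solution for $a$ with the same noise, then $Z:=X-Y$ satisfies
\begin{align}
Z_t=\e^{(t-s)A}Z_s+\int_s^t\e^{(t-r)A}(h_r-a(Y_r))\dif r+M_{s,t},\label{Z}
\end{align}
where the stochastic integral obeys $\mE_s|M_{s,t}|^2\leq C\int_s^t\mE_s|Z_r|^2\dif r$.

\begin{lemma}\label{Syn}
If $\tau\leq1$ and $\tau[a]_1\leq1$, then
$$
\big(\mE_s|Z_{s+\tau}|^2\big)^{1/2}\leq\big(1+C\tau[a]_1+C\tau^{1/2}\big)|Z_s|+C\tau\eta.
$$
\end{lemma}
\begin{proof}
Gronwall's inequality gives $\mE_s|Z_r|^2\leq C(|Z_s|+\tau\eta)^2$ for $r\in[s,s+\tau]$. Insert this bound in the last two terms of (\ref{Z}).
\end{proof}

The next lemma contains the iteration over scales. Given a linear subspace $V\subset H$ and $\ell,k\geq0$, we say that $u:H\to\mR$ is \emph{of type $(\ell,k)$} if
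$$
|u(x)-u(y)|\leq\ell|x-y|+k\quad\text{whenever }x-y\in V.
$$

\begin{lemma}\label{Ite}
Let $R(t)=R(1)t^\vartheta$ and $N(t)=R(t)^{\gamma-1}$, where $R(1),\vartheta>0$ and $\gamma\in[0,1]$. Let $u_t(x)$ be continuous in $t\in(0,T]$ for each $x$. Let $\Lambda(t)$ be the least $\ell$ for which $u_t$ is of type $(\ell,0)$, and assume that $\Lambda$ is bounded. Suppose that, for some $C_0,\eps>0$ and $m\in(0,1)$:
\begin{enumerate}[(a)]
\item each $u_t$ is of type $(C_0N(t),C_0N(t)R(t))$;
\item if $0<\tau\leq s\leq T-\tau$ and $u_s$ is of type $(\ell,k)$, then
$$
|u_{s+\tau}(x)-u_{s+\tau}(y)|\leq\ell|x-y|+mk+C_0(\tau/s)^\eps\big(\Lambda(s)+N(s)\big)R(\tau)
$$
whenever $x-y\in V$ and $|x-y|\leq R(\tau)$.
\end{enumerate}
Then $\Lambda\leq CN$ on $(0,T]$, where $C$ depends only on $C_0,\eps,m,\vartheta$.
\end{lemma}
\begin{proof}
The number $M:=\sup\Lambda/N$ is finite. Choose $q\in(0,1)$ with $m':=mq^{-\vartheta}<1$. Fix $t\leq T$ and $0<\zeta\leq(1-q)/2$, and for $i\geq0$ put
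$$
\tau_i:=\zeta q^it,\qquad s_i:=t-\sum_{j\geq i}\tau_j\in[t/2,t),\qquad R_i:=R(\tau_i).
$$
Note that $N(s_i)\leq2^\vartheta N(t)$. By (a), $u_{s_0}$ is of type $(\ell_0,k_0)$ with $\ell_0:=2^\vartheta C_0N(t)$ and $k_0:=\ell_0R(t)$.

Suppose that $u_{s_i}$ is of type $(\ell_i,k_i)$. By (b), the increments of $u_{s_{i+1}}$ along $V$ over distances at most $R_i$ are bounded by $\ell_i|x-y|+k_{i+1}$, where
$$
k_{i+1}:=mk_i+C(\zeta q^i)^\eps(M+1)N(t)R_i.
$$
Any segment $[x,y]$ can be cut into at most $1+|x-y|/R_i$ pieces of length at most $R_i$. Hence $u_{s_{i+1}}$ is of type $(\ell_{i+1},k_{i+1})$ with $\ell_{i+1}:=\ell_i+k_{i+1}/R_i$.

The ratios $p_i:=k_i/R_i$ satisfy $\ell_{i+1}\leq\ell_i+p_{i+1}$ and
$$
p_0\leq C\zeta^{-\vartheta}N(t),\qquad p_{i+1}\leq m'p_i+C(\zeta q^i)^\eps(M+1)N(t).
$$
Summing, we find that $k_i\to0$ and
$$
\sup_i\ell_i\leq C\big(\zeta^{-\vartheta}+\zeta^\eps(M+1)\big)N(t).
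$$
Since $s_i\uparrow t$, the same bound holds for $\Lambda(t)$. Therefore $M\leq C\zeta^{-\vartheta}+C\zeta^\eps(M+1)$, and it remains to choose $\zeta$ with $C\zeta^\eps\leq1/2$.
\end{proof}

\begin{lemma}\label{Sew}
Let $D$ be a bounded progressively measurable $H$-valued process on a compact interval $I$, and let $\kappa_0\in[0,1/2)$. If $\|\mE_sD_r\|_2\leq\Gamma(r-s)^{-\kappa_0}$ for all $s<r$ in $I$, then
$$
\Big\|\int_ID_r\dif r\Big\|_2\leq C_{\kappa_0}\Gamma|I|^{1-\kappa_0}.
$$
\end{lemma}
\begin{proof}
Let $J_n:=\sum\mE_s\int_s^tD_r\dif r$, the sum being over the $2^n$ dyadic subintervals $[s,t]$ of $I$. The difference $\int_ID_r\dif r-J_n$ is a sum of $2^n$ orthogonal terms of size $O(2^{-n})$, so it tends to zero in $L^2$. With $s'$ the midpoint of $[s,t]$,
$$
J_{n+1}-J_n=\sum(\mE_{s'}-\mE_s)\int_{s'}^tD_r\dif r.
$$
This sum is also orthogonal, so its norm is at most $C2^{n/2}\Gamma(2^{-n}|I|)^{1-\kappa_0}$. These bounds are summable, and $\|J_0\|_2\leq C\Gamma|I|^{1-\kappa_0}$.
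\end{proof}

\subsection{$b$ being Lipschitz continuous}\label{Lip}
In this subsection $b$ is bounded and Lipschitz, $[b]_\beta\leq K$, and $P_t:=P^b_t$. The constants may depend on $K$, but never on $[b]_1$. We assume that
$$
\kappa:=\theta(1-\beta)<1,
$$
and we fix $T_0\in(0,\tau_0]$ such that
\begin{align}
Kt(ct^\theta)^{\beta-1}=Kc^{\beta-1}t^{1-\kappa}\leq1,\qquad t\leq T_0.\label{T0}
\end{align}

Let $t\leq1$ and $r>0$ satisfy $Ktr^{\beta-1}\leq1$. A solution for $b$ is a $2Kr^\beta$-solution for $b_r$. Comparing $X(x)$ and $X(y)$ with the solution for $b_r$ started at $x$, we get $\mE|X_t(x)-X_t(y)|\leq C(|x-y|+r)$ from Lemma \ref{Syn}. So if $[f]_\gamma\leq1$, Jensen's inequality gives
\begin{align}
|P_tf(x)-P_tf(y)|\leq C(|x-y|+r)^\gamma\leq Cr^{\gamma-1}(|x-y|+r).\label{Rough}
\end{align}

\begin{proposition}\label{Gra}
Under {\rm(C$_\theta$)}, for bounded Lipschitz $f$ with values in $\mR$ or $H$,
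\begin{align}
[P_tf]_1\leq Ct^{-\theta(1-\gamma)}[f]_\gamma,\qquad t\in(0,1],\ \gamma\in[0,1].\label{G}
\end{align}
\end{proposition}
\begin{proof}
Taking scalar products with unit vectors, we may assume that $f$ is real and $[f]_\gamma\leq1$. We apply Lemma \ref{Ite} with $u_t=P_tf$, $V=H$, $R(t)=ct^\theta$ and $T=T_0$. The function $\Lambda$ is bounded because $b$ and $f$ are Lipschitz. Condition (a) follows from (\ref{T0}) and (\ref{Rough}).

To check (b), let $u_s$ be of type $(\ell,k)$. We may assume that $\ell\leq\Lambda(s)$. Put
$$
v(x):=\inf_y\{u_s(y)+\ell|x-y|\},\qquad w:=u_s-v.
$$
Then $[v]_1\leq\ell$ and $0\leq w\leq k$. Let $a:=b_{R(\tau)}$ and $\eps:=\min\{1-\kappa,1/2\}$. By (\ref{T0}), $\tau[a]_1\leq\min\{1,C\tau^\eps\}$. For $|x-y|\leq R(\tau)$ we have
\begin{align*}
\|P_\tau u_s-P^a_\tau u_s\|_\infty&\leq C\Lambda(s)\tau R(\tau)^\beta\leq C\tau^\eps\Lambda(s)R(\tau),\\
|P^a_\tau v(x)-P^a_\tau v(y)|&\leq\ell|x-y|+C\tau^\eps\Lambda(s)R(\tau),\\
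|P^a_\tau w(x)-P^a_\tau w(y)|&\leq mk.
\end{align*}
The first two lines come from Lemma \ref{Syn}, and the third from (C$_\theta$). Since $\tau\leq\tau/s$, they give (b).

This proves (\ref{G}) for $t\leq T_0$. The case $\gamma=1$ and the semigroup property extend it to $t\leq1$.
\end{proof}

From here on, (C$_\theta$) is used only through (\ref{G}).

\begin{lemma}\label{Mar}
Assume (\ref{G}), and let $X$ be an $\eta$-solution for $b$. For bounded Lipschitz $f$, $\gamma\in\{\beta,1\}$ and $0\leq t-s\leq1$,
$$
|\mE_sf(X_t)-P_{t-s}f(X_s)|\leq C\eta[f]_\gamma.
$$
\end{lemma}
\begin{proof}
Take an equidistant partition $(t_i)$ of $[s,t]$ whose mesh satisfies $\tau[b]_1\leq1$. On $[t_i,t_{i+1}]$, compare $X$ with the exact solution started from $X_{t_i}$. Lemma \ref{Syn} gives
$$
\big|\mE_{t_i}P_{t-t_{i+1}}f(X_{t_{i+1}})-P_{t-t_i}f(X_{t_i})\big|\leq C\tau\eta[P_{t-t_{i+1}}f]_1.
$$
By (\ref{G}), the right sides add up to at most
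$$
C\eta\Big(\tau[f]_1+[f]_\gamma\int_0^1r^{-\theta(1-\gamma)}\dif r\Big).
$$
The integral is finite since $\kappa<1$. Let $\tau\to0$.
\end{proof}

We state the stability estimate in a form that also serves Theorem \ref{Hil}. In the general setting let $Q=I$ and $\omega=0$. In the setting (\ref{Cyl}) we also allow $Q=(I-A)^\omega$ with $\omega\in(0,1)$. In both cases $\|Q\e^{tA}\|\leq Ct^{-\omega}$ for $t\leq1$.

\begin{proposition}\label{Sta}
Assume (\ref{G}). Suppose that, for some $\kappa_0\in[0,1/2)$ with $\kappa_0+\omega<1$,
\begin{align}
|P_tb(x)-P_tb(y)|\leq Ct^{-\kappa_0}|Q(x-y)|,\qquad t\in(0,1],\ x-y\in D(Q).\label{GQ}
\end{align}
If $X$ is an $\eta$-solution and $Y$ is a solution for $b$, with the same noise, then
$$
\sup_{t\leq1}\|X_t-Y_t\|_2\leq C(\|X_0-Y_0\|_2+\eta).
$$
\end{proposition}
\begin{proof}
Let $Z:=X-Y$ and $D_r:=b(X_r)-b(Y_r)$. We may assume that $\|Z_0\|_2<\infty$. For $T\leq1$ set
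$$
\cN:=\eta+\sup_{0<t\leq T}t^\omega\|QZ_t\|_2.
$$
This is finite by (\ref{Z}), because the coefficients are bounded and $M=0$ when $Q\neq I$. By Lemma \ref{Mar} and (\ref{GQ}), for $0<s<r\leq T$,
$$
\|\mE_sD_r\|_2\leq\|P_{r-s}b(X_s)-P_{r-s}b(Y_s)\|_2+C\eta\leq C\cN s^{-\omega}(r-s)^{-\kappa_0}.
$$

Fix $t\leq T$. Cover $(0,t)$ by the intervals $I_i:=[2^{-i-1}t,2^{-i}t]$ and $t-I_i$, $i\geq1$. If $s$ and $r$ lie in the same one of these intervals, then
$$
s^{-\omega}\big(1+t^\omega(t-r)^{-\omega}\big)\leq C(2^{-i}t)^{-\omega}.
$$
Apply Lemma \ref{Sew} on each interval to $\e^{(t-r)A}D_r$ and to $Q\e^{(t-r)A}D_r$. For $J_t:=\int_0^t\e^{(t-r)A}D_r\dif r$ we obtain
$$
\|J_t\|_2+t^\omega\|QJ_t\|_2\leq C\cN\sum_i(2^{-i}t)^{1-\kappa_0-\omega}\leq C\cN T^{1-\kappa_0-\omega}.
$$
The remaining terms of (\ref{Z}) are estimated directly, and we get
$$
\|Z_t\|_2+t^\omega\|QZ_t\|_2\leq C(\|Z_0\|_2+\eta)+C\cN\big(T^{1-\kappa_0-\omega}+T^{1/2}\big).
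$$
For small $T$ this bounds first $\cN$, and then $\sup_{t\leq T}\|Z_t\|_2$, by $C(\|Z_0\|_2+\eta)$. Finitely many repetitions cover $[0,1]$.
\end{proof}

\subsection{General $b$}\label{Gen}
\begin{proof}[Proof of Theorem \ref{Main}]
Let $b^n:=b_{1/n}$ be given by Lemma \ref{App}. Then $[b^n]_\beta\leq K:=5[b]_\beta$ and $\eta_n:=\|b^n-b\|_\infty\to0$, so the estimates of Subsection \ref{Lip} hold uniformly in $n$. Let $X^n$ and $P^n_t$ be the strong solution and the semigroup for $b^n$. Observe that $X^{n'}$ is an $(\eta_n+\eta_{n'})$-solution for $b^n$, and that any solution $X$ of (\ref{SDE}) is an $\eta_n$-solution for $b^n$. It suffices to work on time intervals of length one.

(i) For bounded Lipschitz $f$, Lemma \ref{Mar} gives
$$
\|P^n_tf-P^{n'}_tf\|_\infty\leq C(\eta_n+\eta_{n'})[f]_1.
$$
The probability measures on $H$ are complete for the bounded Lipschitz metric. Hence the kernels $P^n_t$ converge to Markov kernels $P_t$, and these form a semigroup by uniform convergence. Lemma \ref{Mar} also gives $\mE_sf(X_t)=P_{t-s}f(X_s)$ for every solution $X$.

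Passing to the limit in (\ref{G}) with $\gamma=0$ proves (\ref{TV}) for bounded Lipschitz $f$. Such functions determine the total variation norm, so (\ref{TV}) holds in general.

(ii) Now $\kappa<1/2$, and (\ref{G}) with $\gamma=\beta$ gives (\ref{GQ}) with $Q=I$ and $\kappa_0=\kappa$. By Proposition \ref{Sta},
$$
\sup_{t\leq1}\|X^n_t-X^{n'}_t\|_2\leq C(\eta_n+\eta_{n'}).
$$
The limit of $X^n$ is adapted to the noise. It solves (\ref{SDE}), because $b^n\to b$ uniformly and $\sigma,g$ are Lipschitz. For any solution $X$, the same proposition gives $\|X_t-X^n_t\|_2\leq C\eta_n$, where $X^n$ has the same noise and starting point. This proves pathwise uniqueness. Finally, (\ref{MS}) holds for $X^n$ uniformly in $n$, and therefore for the limit.
\end{proof}

\section{Proof of Theorem \ref{Sub}}

In this section $\tau\leq1$, the drift $a$ is bounded with $\tau[a]_1\leq1$, and $P_t:=P^a_t$. The constants do not depend on $a$ or $\tau$. For diffusions, the computation in the next lemma is of the kind used by Le Bris and Lions \cite{LL}.

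\begin{lemma}\label{Ene}
Under (\ref{Cg}) and (\ref{SE}), for all $f\in C_b\cap L^2$,
$$
\sup_{t\leq\tau}\|P_tf\|_{L^2}^2+\int_0^\tau\|P_tf\|^2_{H^{\alpha/2}}\dif t\leq C\|f\|^2_{L^2}.
$$
\end{lemma}
\begin{proof}
By approximation and Fatou's lemma, we may take $f\in C_c^\infty$. Put $u_t:=P_tf$. We first prove, without using (\ref{SE}), that
\begin{align}
\sup_{t\leq\tau}\|u_t\|_{L^2}^2+\int_0^\tau\cE(u_t)\dif t\leq C\|f\|^2_{L^2}.\label{EI}
\end{align}

Suppose for the moment that $\nu$ is finite and that all $x$-derivatives of the coefficients are bounded. Then $u=u_t$ is a Schwartz function and $\p_tu=\cL u$, where $\cL$ is the generator. With $\phi:=u^2$ we have
$$
\frac{\dif}{\dif t}\|u\|_{L^2}^2+\cE(u)=\int\cL\phi\,\dif x.
$$
The drift contributes $-\int\phi\div a$ to the right side. A column $v$ of $\sigma$ contributes, after integration by parts,
$$
\frac12\sum_{i,j}\int v_iv_j\p_{ij}\phi=\frac12\int\Big(\sum_{i,j}\p_iv_j\p_jv_i-(\div v)^2\Big)\phi-2\int(\div v)\,u\,v\cdot\nabla u.
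$$
For the jump part, fix $z$ and put $\Phi:=\mathrm{id}+g(\cdot,z)$ and $J:=\det\nabla\Phi$. By (\ref{Cg}), $\Phi$ is a diffeomorphism and
$$
J\geq2^{-d},\qquad|1-J|\leq C\varrho,\qquad|1-J+\div g|\leq C\varrho^2.
$$
Since $\int(\phi\circ\Phi)J=\int\phi$, we obtain
\begin{align*}
\int(\phi\circ\Phi-\phi-g\cdot\nabla\phi)&=\int(\phi\circ\Phi-\phi)(1-J)+\int\phi\,(1-J+\div g)\\
&\leq C\varrho\|u\circ\Phi-u\|_{L^2}\|u\|_{L^2}+C\varrho^2\|u\|_{L^2}^2.
\end{align*}
Integrating in $z$ and using Young's inequality, we arrive at
$$
\int\cL\phi\,\dif x\leq\tfrac12\cE(u)+C(1+[a]_1)\|u\|^2_{L^2}.
$$
Gronwall's inequality gives (\ref{EI}), with $C$ depending only on the dimensions, $[\sigma]_1$ and $\int\varrho^2\dif\nu$.

In general, mollify the coefficients in $x$ and restrict $\nu$ to $\{\varrho>1/n\}$. The resulting functions $u^n_t$ are uniformly Lipschitz and converge pointwise to $u_t$. So (\ref{EI}) passes to the limit, by weak lower semicontinuity for the diffusion energy and by Fatou's lemma for the other terms.

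It remains to apply (\ref{SE}) to the Lipschitz function $u_t\in L^2$. Since $\cE(f)\leq C\|\nabla f\|_{L^2}^2$, inequality (\ref{SE}) extends to compactly supported Lipschitz functions. It then extends to $u_t$, because
$$
\cE(\chi u_t)\leq2\cE(u_t)+C[\chi]_1^2\|u_t\|_{L^2}^2
$$
for every cutoff function $0\leq\chi\leq1$.
\end{proof}

The coefficients are too rough for this gain to be iterated in higher Sobolev spaces. Instead, we repeatedly remove a smooth part from the solution.

\begin{lemma}\label{Smo}
Let $\theta>1/\alpha$. For all sufficiently small $\tau$ and all $f\in C_b\cap L^2$,
$$
[P_\tau f]_1\leq C\tau^{-\theta}(\|f\|_\infty+\|f\|_{L^2}).
$$
\end{lemma}
\begin{proof}
Assume that $\|f\|_\infty+\|f\|_{L^2}\leq1$. For $k\geq1$ let $h_k:=2^{-k}\tau$, and let $G_k$ be Gaussian mollification at the scale $h_k^\theta$. Set $w_0:=f$. Given $w_{k-1}\in C_b\cap L^2$, Lemma \ref{Ene} provides a time $s_k\in(0,h_k)$ with
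$$
\|P_{s_k}w_{k-1}\|_{H^{\alpha/2}}\leq Ch_k^{-1/2}\|w_{k-1}\|_{L^2}.
$$
Define $v_k:=G_kP_{s_k}w_{k-1}$ and $w_k:=P_{s_k}w_{k-1}-v_k$. Put $\eps:=(\theta\alpha-1)/4>0$. For small $\tau$,
$$
\|w_k\|_{L^2}\leq Ch_k^{2\eps}\|w_{k-1}\|_{L^2}\leq h_k^\eps\|w_{k-1}\|_{L^2}.
$$
Hence $\|w_k\|_{L^2}\leq\tau^{\eps k}2^{-\eps k(k+1)/2}$, while $\|w_k\|_\infty\leq2^k$. The $L^1$ and $L^2$ norms of the gradient of the Gaussian kernel now give
$$
[v_k]_1\leq Ch_k^{-\theta}\min\Big\{2^k,\ h_k^{-\theta d/2}\tau^{\eps(k-1)}2^{-\eps k(k-1)/2}\Big\}.
$$
Use the second bound when $\eps(k-1)\geq\theta d/2$, and the first for the finitely many other $k$. It follows that $\sum_k[v_k]_1\leq C\tau^{-\theta}$.

With $t_k:=s_1+\dots+s_k<\tau$, we have
$$
P_\tau f=\sum_{k\leq n}P_{\tau-t_k}v_k+P_{\tau-t_n}w_n.
$$
By Lemma \ref{Syn}, the sum has Lipschitz constant at most $C\tau^{-\theta}$. By Lemma \ref{Ene}, the last term tends to zero in $L^2$. Since $P_\tau f$ is continuous, the claim follows.
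\end{proof}

\begin{proof}[Proof of Theorem \ref{Sub}]
Let $\theta>1/\alpha\geq1/2$ and $|x-y|\leq c\tau^\theta$, where $c<1$. Let $x_t$ solve $\dot x_t=a(x_t)$ with $x_0=x$. As $\sigma$ and $g$ are bounded, Gronwall's inequality gives $\mE|X_\tau-x_\tau|^2\leq C\tau$ for the solution with drift $a$ started at either $x$ or $y$.

Let $0\leq f\leq1$ be continuous. Take a cutoff $\chi$ equal to one on $B(x_\tau,1)$ and supported in $B(x_\tau,2)$. Apply Lemma \ref{Smo} to $\chi f$ and Chebyshev's inequality to $(1-\chi)f$. This gives
$$
|P_\tau f(x)-P_\tau f(y)|\leq Cc+C\tau\leq1/2
$$
for small $c$ and $\tau$, which is (C$_\theta$). The other assertions follow from Theorem \ref{Main} with $\theta$ close to $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Decreasing $\alpha$ slightly, we may assume that $\alpha<2$. By interlacing, we may discard the jumps of size greater than a small $z_0$, and then (\ref{Cg}) holds. We prove (\ref{SE}) with $H^s$ on the left, where $s:=\alpha/(2k)$, by the commutator method of H\"ormander \cite{Ho}.

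Let $\Phi_j^z:=\mathrm{id}+zV_j$ if $\alpha_j<2$, and let $\Phi_j^z$ be the flow of $V_j$ if $\alpha_j=2$. In both cases
$$
\int_{|z|<z_0}\|f\circ\Phi^z_j-f\|_{L^2}^2\frac{\dif z}{|z|^{1+\alpha}}\leq C\cE(f).
$$
For $I=(j_1,\dots,j_l)$ with $l\leq k$, consider the iterated group commutator of $\Phi^{z_1}_{j_1},\dots,\Phi^{z_l}_{j_l}$. It is the identity whenever some $z_i$ vanishes, and by Taylor's formula it equals
$$
\mathrm{id}+z_1\cdots z_l\big(\pm V_I+O(\max_i|z_i|)\big).
$$
Taking $z_i=\pm|r|^{1/l}$ with suitable signs, we obtain maps $\Psi_I^r=\mathrm{id}+rV_I+O(|r|^{1+1/k})$. Each is a composition of boundedly many of the uniformly bi-Lipschitz maps $\Phi_j^{z_i}$ and their inverses. Since $2sl\leq\alpha$, the triangle inequality and a change of variables give, for small $r_0$,
\begin{align}
\int_{|r|<r_0}\|f\circ\Psi^r_I-f\|_{L^2}^2\frac{\dif r}{|r|^{1+2s}}\leq C\cE(f).\label{Com}
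\end{align}

Suppose that $f$ is supported in $B(x_0,\eps)$, and take $r_0$ small in terms of $\eps$. The functions $f\circ\Psi_I^r$ and $f(\cdot+rV_I(x_0))$ vanish outside $B(x_0,2\eps)$. On this ball their arguments differ by at most $\rho:=C\eps|r|$. Comparing both values with the average of $f$ over $B(\Psi_I^r(x),\rho)$, we get
$$
\|f\circ\Psi_I^r-f(\cdot+rV_I(x_0))\|^2_{L^2}\leq C\rho^{-d}\int_{|h|<2\rho}\|f(\cdot+h)-f\|^2_{L^2}\dif h.
$$
The integral of the right side against $|r|^{-1-2s}\dif r$ is at most $C\eps^{2s}\|f\|^2_{H^s}$. By Plancherel's formula and the bracket condition,
$$
\sum_{|I|\leq k}\int_{|r|<r_0}\|f(\cdot+rV_I(x_0))-f\|^2_{L^2}\frac{\dif r}{|r|^{1+2s}}\geq c_0\|f\|_{H^s}^2-C_{r_0}\|f\|^2_{L^2},
$$
where $c_0>0$ does not depend on $x_0$ or $r_0$. For a fixed small $\eps$, these bounds and (\ref{Com}) prove the desired inequality for such $f$, uniformly in $x_0$.

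Finally, take a partition of unity $\sum_i\chi_i^2=1$ at scale $\eps$, with bounded overlap and uniformly Lipschitz $\chi_i$. Then
$$
\|f\|^2_{H^s}\leq C\sum_i\|\chi_if\|^2_{H^s},\qquad\sum_i\cE(\chi_if)\leq2\cE(f)+C\|f\|^2_{L^2}.
$$
So the noise is subelliptic of order $\alpha/k$, and Theorem \ref{Sub} applies.
\end{proof}

\section{Proof of Theorem \ref{Hil}}

As in Subsection \ref{Lip}, let $b$ be bounded and Lipschitz with $[b]_\beta\leq K$, let $P_t:=P^b_t$, and assume that $\kappa=\theta(1-\beta)<1$. A small constant $c=c(\alpha,\delta,K_0)$ is chosen in the next proof, and $T_0\leq1$ is then fixed by (\ref{T0}). We shall use Lemma \ref{Ite} in two cases:
\begin{enumerate}[(I)]
\item $V=H$, $R(t)=ct^\theta$ and $T=T_0$;
\item $V=H_\lambda$, $R(t)=c\lambda^{-\delta}t^{1/\alpha}$ and $T=T_0\wedge\lambda^{-1}$, where $\lambda\geq1$ and $H_\lambda$ is the closed span of $\{e_j:1+\lambda_j\leq\lambda\}$.
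\end{enumerate}
In both cases $R(t)\geq ct^\theta$ on $(0,T]$. Hence $KtR(t)^{\beta-1}\leq1$, and condition (a) follows from (\ref{Rough}). Condition (b) will come from a coupling in which, as in \cite{WZ}, the Brownian motions are shifted while the clocks $S_j$ are kept fixed.

\begin{lemma}\label{Step}
In either case, let $u$ be bounded and Lipschitz on $H$, and of type $(\ell,k)$. For $\tau\leq T$ and $z\in V$ with $|z|\leq R(\tau)$,
$$
|P_\tau u(x+z)-P_\tau u(x)|\leq\ell|z|+\tfrac34k+C[u]_1\tau R(\tau)^\beta,
$$
where $C$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
We work on the canonical space of $(S,W)$. Put $\tau_j:=\tau\wedge\lambda_j^{-1}$ and $\Delta_j:=S_j(\tau)-S_j(\tau-\tau_j)$, and let
$$
c_j:=\frac{\e^{-\lambda_j\tau}z_j}{\mu_j}\Big(\int_{(\tau-\tau_j,\tau]}\e^{-\lambda_j(\tau-s)}\dif S_j(s)\Big)^{-1}.
$$
The integral lies between $\Delta_j/\e$ and $\Delta_j$, and $\Delta_j>0$ a.s. Let $\Theta$ be the invertible map which fixes $S$ and subtracts from $W^j$ the primitive of $c_j1_{[S_j(\tau-\tau_j),S_j(\tau)]}$. For $t\leq\tau$, it changes the $j$-th coordinate of $O_t$ by
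$$
-\mu_jc_j\int_{(\tau-\tau_j,t]}\e^{-\lambda_j(t-s)}\dif S_j(s),
$$
which is zero if $t\leq\tau-\tau_j$. Thus, with $z':=\e^{\tau A}z\in V$,
\begin{align}
O_\tau\circ\Theta=O_\tau-z',\qquad|O_t\circ\Theta-O_t|\leq\e|z|,\quad t\leq\tau.\label{Sh}
\end{align}
By (\ref{CS}), the expected squared Cameron--Martin norm of the shift satisfies
\begin{align*}
\mE\sum_jc_j^2\Delta_j&\leq C\sum_jz_j^2(1+\lambda_j)^{2\delta}\e^{-2\lambda_j\tau}\tau_j^{-2/\alpha}\\
&\leq C\tau^{-2/\alpha}\sum_jz_j^2(1+\lambda_j)^{2\delta}\e^{-\lambda_j\tau}\leq Cc^2
\end{align*}
in both cases. Apply the Cameron--Martin theorem conditionally on $S$, and then Pinsker's inequality. If $c$ is small, the measures $\mP$ and $(\Theta^{-1})_*\mP$ are equivalent, and their minimum has mass at least $1/2$. So
$$
\pi:=\tfrac12\big(\mP\wedge(\Theta^{-1})_*\mP\big)
$$
has mass $p\in[1/4,1/2]$, and $\pi+\Theta_*\pi\leq\mP$.

Write $R=R(\tau)$. Each of the differences $X(x+z)-X(x)$ and $X(x)\circ\Theta-X(x)$ is the sum of a term bounded by $\e R$ and an integral of drift differences. We have
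$$
|b(y)-b(y')|\leq KR^{\beta-1}(R+|y-y'|),\qquad K\tau R^{\beta-1}\leq1.
$$
By Gronwall's inequality, both differences are bounded by $CR$ on $[0,\tau]$. Their drift parts are therefore at most $E:=C\tau R^\beta$. With $F:=X_\tau(x)$, this and (\ref{Sh}) give
$$
|X_\tau(x+z)-F-z'|\leq E,\qquad|F\circ\Theta-F+z'|\leq E\quad\text{a.s.}
$$

Let $G:=u(F+z')-u(F)$. Then $|G|\leq\ell|z|+k$, and $P_\tau u(x+z)-P_\tau u(x)$ differs from $\mE G$ by at most $[u]_1E$. Moreover, $G+G\circ\Theta$ differs from $u(F+z')-u(F-z')$ by at most $2[u]_1E$, so that
$$
|G+G\circ\Theta|\leq2\ell|z|+k+2[u]_1E.
$$
Consequently,
\begin{align*}
|\mE G|&=\Big|\int G\,\dif(\mP-\pi-\Theta_*\pi)+\int(G+G\circ\Theta)\dif\pi\Big|\\
&\leq(1-2p)(\ell|z|+k)+p(2\ell|z|+k)+[u]_1E\\
&=\ell|z|+(1-p)k+[u]_1E.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hil}]
In case (I), take $u_t=P_tf$ with $f$ bounded and Lipschitz and $[f]_\gamma\leq1$. For $u=u_s$, the error term in Lemma \ref{Step} is at most $C\tau^{1-\kappa}\Lambda(s)R(\tau)$. So (b) holds, and Lemma \ref{Ite} gives (\ref{G}) as in Proposition \ref{Gra}. The first assertion of the theorem follows as in Subsection \ref{Gen}.

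Now assume (\ref{Range}), so that
$$
\kappa_0:=\frac{1-\beta}\alpha<\frac12,\qquad\kappa_0+\delta(1-\beta)=\kappa<1.
$$
In case (II), take $\gamma=\beta$ and $u_t=P_tf$ with $f$ bounded and Lipschitz and $[f]_\beta\leq1$. From (\ref{G}) we already know that $[u_s]_1\leq Cs^{-\kappa}\leq C/s$. The error term in Lemma \ref{Step} is therefore at most
$$
C(\tau/s)R(\tau)^\beta=C(\tau/s)^{1-\kappa_0}N(s)R(\tau).
$$
So (b) holds uniformly in $\lambda$. Applying Lemma \ref{Ite} to the scalar products of $b$ with unit vectors, we get
\begin{align}
|P_tb(x+z)-P_tb(x)|\leq C\lambda^{\delta(1-\beta)}t^{-\kappa_0}|z|,\qquad z\in H_\lambda,\label{Low}
\end{align}
for $t\leq T_0\wedge\lambda^{-1}$. For the remaining $t\leq1$, (\ref{Low}) follows from (\ref{G}), since then $t^{-\delta(1-\beta)}\leq C\lambda^{\delta(1-\beta)}$.

Choose $\omega$ with $\delta(1-\beta)<\omega<1-\kappa_0$, and let $Q=(I-A)^\omega$. Given $z\in D(Q)$ and $n\geq1$, let $z^{(n)}$ be the projection of $z$ on the modes with $2^{n-1}\leq1+\lambda_j<2^n$. Adding these pieces one at a time and using (\ref{Low}), we find
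$$
|P_tb(x+z)-P_tb(x)|\leq Ct^{-\kappa_0}\sum_{n\geq1}2^{n\delta(1-\beta)}|z^{(n)}|\leq Ct^{-\kappa_0}|Qz|.
$$
This is (\ref{GQ}). Hence Proposition \ref{Sta} holds with a constant independent of $[b]_1$, and the approximation argument of Subsection \ref{Gen} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er and A. Shaposhnikov, Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. arXiv:2512.25003.

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Strong rate of convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy noise. arXiv:2204.12926.

\bibitem{CHM} P.-E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, Strong regularization by Brownian noise propagating through a weak H\"ormander structure. arXiv:1810.12225.

\bibitem{CSZ} Z.-Q. Chen, R. Song and X. Zhang, Stochastic flows for L\'evy processes with H\"older drifts. Rev. Mat. Iberoam. 34 (2018).

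\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes. Trans. Amer. Math. Soc. 374 (2021); see also arXiv:1709.04632.

\bibitem{DF} G. Da Prato and F. Flandoli, Pathwise uniqueness for a class of SDE in Hilbert spaces and applications. J. Funct. Anal. 259 (2010).

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations. Acta Math. 119 (1967).

\bibitem{KuS} F. K\"uhn and R. L. Schilling, Strong convergence of the Euler--Maruyama approximation for a class of L\'evy-driven SDEs. Stochastic Process. Appl. 129 (2019).

\bibitem{KS} A. Kulik and M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. Ann. Probab. 48 (2020).

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications. Electron. J. Probab. 25 (2020).

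\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. Comm. Partial Differential Equations 33 (2008).

\bibitem{LW} D. Luo and J. Wang, Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. Stochastic Process. Appl. 129 (2019).

\bibitem{Mi} J. Mineka, A criterion for tail events for sums of independent random variables. Z. Wahrsch. Verw. Gebiete 25 (1973).

\bibitem{Mu} F. M\"unch, Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates. J. Math. Pures Appl. 170 (2023).

\bibitem{Na} K. Nam, Hypoelliptic diffusions with singular drifts. Preprint.

\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. Osaka J. Math. 49 (2012).

\bibitem{PZ} E. Priola and J. Zabczyk, Structural properties of semilinear SPDEs driven by cylindrical stable processes. Probab. Theory Related Fields 149 (2011).

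\bibitem{SXX} X. Sun, L. Xie and Y. Xie, Pathwise uniqueness for a class of SPDEs driven by cylindrical $\alpha$-stable processes. arXiv:1703.00664.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes. J. Math. Kyoto Univ. 14 (1974).

\bibitem{Ve} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations. Mat. Sb. 111 (1980).

\bibitem{Wa} F.-Y. Wang, Harnack Inequalities for Stochastic Partial Differential Equations. Springer, 2013.

\bibitem{WZ} L. Wang and X. Zhang, Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes. Potential Anal. 42 (2015).

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift. Mat. Sb. 93 (1974).

\end{thebibliography}

\end{document}
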